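# A low₂ almost s-Ramsey degree, without a priority argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzhafarov proved that the s-Ramsey and almost s-Ramsey degrees agree below $\mathbf 0'$ but differ below $\mathbf 0''$. We give a short proof that uses only the limit lemma, the low basis theorem and counting. The proof gives a stronger result: one low₂ set computes an infinite subset of every $\Delta^0_2$ set outside a $\Delta^0_2$ null class. This answers Dzhafarov's question whether there is a low₂ almost s-Ramsey degree.

## 1. Introduction

### Definitions

A *solution* of $A\subseteq\omega$ is an infinite subset of $A$ or of its complement. Write $\mathrm{Sol}(D)$ for the class of $\Delta^0_2$ sets that have a $D$-computable solution.

The $\Delta^0_2$ sets are exactly the limit sets $\{x:\lim_s f(x,s)=1\}$ of computable stable colorings $f:[\omega]^2\to2$. An oracle computes an infinite homogeneous set for $f$ if and only if it computes a solution of the limit set [1, Lemma 3.5]. As in [4], classes of colorings are measured through their limit sets, so we work with $\Delta^0_2$ sets throughout.

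A *$\Delta^0_2$ martingale* is a $\emptyset'$-computable function $M:2^{<\omega}\to\mathbb Q^{\ge0}$ with $2M(\tau)=M(\tau0)+M(\tau1)$. Its success set is
$$S[M]=\{A:\limsup_m M(A\upharpoonright m)=\infty\}.$$
A class is *$\Delta^0_2$ null* if it is contained in some such $S[M]$.

A set $D$, or its degree, is

- *s-Ramsey* if $\mathrm{Sol}(D)$ contains every $\Delta^0_2$ set;
- *almost s-Ramsey* if $\mathrm{Sol}(D)$ is not $\Delta^0_2$ null;
- *low₂* if $D''\le_T\emptyset''$.

### Previous results

Mileti [9] proved that no $D<_T\emptyset'$ is s-Ramsey, and that no low₂ set is s-Ramsey. Patey [10] extended these results to several weaker combinatorial principles. Hirschfeldt and Terwijn [5] proved that the class of low sets is not $\Delta^0_2$ null. The main result of Dzhafarov's paper is the following.

**Theorem 1** ([4, Theorems 1.5 and 1.6]).

(a) *If $D<_T\emptyset'$, then $\mathrm{Sol}(D)$ is $\Delta^0_2$ null.*

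(b) *Some $D\le_T\emptyset''$ is almost s-Ramsey but not s-Ramsey.*

Part (b) is the difficult part. Its proof in [4], the only earlier one I know, has three components:

1. The theorem of Downey, Hirschfeldt, Lempp and Solomon [3], proved by infinite injury, that some $\Delta^0_2$ set has no low solution.
2. A uniform form of the Hirschfeldt–Terwijn theorem, obtained from a universal c.e. martingale, van Lambalgen's theorem and a theorem of Nies and Stephan.
3. A finite injury construction relative to $\emptyset''$.

Dzhafarov asked whether an almost s-Ramsey degree can be low₂ [4, Question 4.4]. I know of no previous answer.

### What is new

We prove Theorem 1 without any of these three components. We derive part (b) from the following stronger statement.

**Theorem 2.** *There are a low₂ set $D$ and a $\Delta^0_2$ martingale $M$ such that, for every $\Delta^0_2$ set $A\notin S[M]$, the set $D$ computes both an infinite subset of $A$ and an infinite subset of its complement.*

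Thus "below $\emptyset''$" improves to "low₂", and "a non-null class" improves to "all but a null class". This answers Dzhafarov's question. By Theorem 1(a), low₂ cannot be improved to low.

The idea is to build one widely branching $\emptyset'$-computable tree whose paths all satisfy $h'\le_T h\oplus\emptyset'$. Almost every set $A$ contains an available move at all but finitely many nodes. A single path can therefore serve all such $\Delta^0_2$ sets in turn, and the low basis theorem provides a low₂ path that does so.

Beyond basic properties of the jump, we use two textbook results.

- **Limit lemma.** Every $\emptyset'$-computable function is the pointwise limit of a uniformly computable sequence of functions.
- **Low basis theorem** [6], relative to $\emptyset'$. Every nonempty, computably bounded $\Pi^0_1(\emptyset')$ class has a member $h$ with $(h\oplus\emptyset')'\le_T\emptyset''$.

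Everything else is proved below, including Mileti's theorem on low₂ sets.

### Sources of the ideas

Kjos-Hanssen [8] intersected a random set with a $\emptyset'$-computable bushy tree to find a subset that computes no random set. Our tree combines the measure argument showing that almost every set is generalized low with counting in the style of Kučera and Gács; see [2] for both. Patey [11, Theorem 5.21] uses a related tree of generalized low paths. Obtaining low₂ sets from the low basis theorem over $\emptyset'$ is familiar from [7] and [1].

Our proof of part (a) keeps Dzhafarov's domination idea. It replaces his stagewise martingale construction by a lemma that we also need for part (b).

## 2. A Borel–Cantelli lemma, and Theorem 1(a)

Say that $A$ *splits* a finite set $F$ if $F$ meets both $A$ and its complement. Finite sets, and finite families of them, are given by canonical indices. The empty string is $\lambda$.

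**Lemma 3.** *Let $(\mathcal F_n)_{n\in\omega}$ be a $\emptyset'$-computable sequence, where $\mathcal F_n$ is a finite family of finite subsets of $[n,\infty)$ and*
$$\sum_{F\in\mathcal F_n}2^{-|F|}\le2^{-n}.$$
*There is a $\Delta^0_2$ martingale $M$ such that each $A\notin S[M]$ splits every member of $\mathcal F_n$, for all sufficiently large $n$.*

*Proof.* Extend $\tau$ to a set by fair coin tosses, and let $M_n(\tau)$ be the expected number of members of $\mathcal F_n$ that this set fails to split. The $M_n$ are rational-valued martingales, uniformly computable in $\emptyset'$.

A set $F$ is left unsplit with probability at most $2\cdot2^{-|F|}$, so $\sum_nM_n(\lambda)\le4$. Also $M_n(\tau)=M_n(\lambda)$ whenever $|\tau|\le n$. Put
$$M(\tau)=4+\sum_{n<|\tau|}\bigl(M_n(\tau)-M_n(\lambda)\bigr)
=\Bigl(4-\sum_nM_n(\lambda)\Bigr)+\sum_nM_n(\tau).$$
The first expression shows that $M$ is rational-valued and $\emptyset'$-computable. The second shows that it is a nonnegative martingale.

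If $A$ fails to split some member of $\mathcal F_n$, then $M_n(A\upharpoonright m)\ge1$ for all large $m$. If this happens for infinitely many $n$, then $M(A\upharpoonright m)\to\infty$. ∎

Write $W^D_e$ for the $e$-th $D$-c.e. set, and $W^D_{e,s}$ for the finite part enumerated in $s$ steps with oracle $D$.

**Proof of Theorem 1(a).** Let $c(n)$ be the stage at which a fixed computable enumeration of $\emptyset'$ settles on $[0,n]$. Then $c\le_T\emptyset'$, and every function that is eventually at least $c$ computes $\emptyset'$.

For each $e<n$ such that $W^D_{e,c(n)}\cap[n,\infty)$ has at least $2n$ elements, put the set of its least $2n$ elements into $\mathcal F_n$. Since $D\le_T\emptyset'$ and $n2^{-2n}\le2^{-n}$, Lemma 3 applies. Let $M$ be the resulting martingale.

Suppose $W^D_e$ is a solution of $A$. Let $g(n)$ be the least $s$ such that $W^D_{e,s}\cap[n,\infty)$ has at least $2n$ elements. As $g\le_TD$ and $\emptyset'\not\le_TD$, we have $g(n)<c(n)$ for infinitely many $n>e$. For each such $n$, the family $\mathcal F_n$ contains a subset of $W^D_e$, which $A$ does not split. Hence $A\in S[M]$. ∎

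## 3. A tree of generalized low paths

Partition $\omega$ into consecutive intervals $I_0<I_1<\cdots$ with $|I_n|=8^{n+1}$. We work in the computably bounded space $\prod_nI_n$, with the product $\mu$ of the uniform measures.

A *node* of length $n$ is an element $\sigma$ of $\prod_{m<n}I_m$. Let $[\sigma]$ be the set of points extending $\sigma$, and put
$$\mu(P\mid\sigma)=\mu(P\cap[\sigma])/\mu([\sigma]).$$
The jump of a point $h$ is $h'=\{n:\Phi^h_n(n)\downarrow\}$.

A $\Pi^0_1$ class $P$ is the intersection of a computable decreasing sequence of clopen sets. So for rational $q$, the statement $\mu(P\mid\sigma)\ge q$ is $\Pi^0_1$. Thus $\emptyset'$ decides it, uniformly in $q$, $\sigma$ and an index for $P$.

**Lemma 4.** *There is a $\emptyset'$-computable tree $T$ of nodes, with root $\lambda$, such that:*

1. *for each $\sigma\in T$ of length $n$, the set $F_\sigma=\{x\in I_n:\sigma x\in T\}$ has exactly $2^{n+1}$ elements;*
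2. *every path $h$ through $T$ satisfies $h'\le_Th\oplus\emptyset'$.*

*Proof.* We build $T$ level by level using $\emptyset'$. To each $\sigma\in T$ we attach an index of a $\Pi^0_1$ class $P_\sigma$ such that
$$\mu(P_\sigma\mid\sigma)\ge4^{-|\sigma|}.\tag{1}$$
Let $P_\lambda$ be the whole space. Suppose $\sigma\in T$ has length $n$. Put $\delta=4^{-n-1}$, so that $\mu(P_\sigma\mid\sigma)\ge4\delta$.

*Decide one bit of the jump.* The class $P_\sigma$ is the union of the $\Pi^0_1$ classes
$$Q_\infty=\{h\in P_\sigma:\Phi^h_n(n)\uparrow\},\qquad
Q_s=\{h\in P_\sigma:\Phi^h_n(n)\text{ halts within }s\text{ steps}\}\quad(s\in\omega).$$
If $\mu(Q_\infty\mid\sigma)\ge2\delta$, let $Q=Q_\infty$. Otherwise the increasing union $\bigcup_{s\in\omega}Q_s$ has conditional measure greater than $2\delta$. In that case let $Q=Q_s$ for the least $s$ with $\mu(Q_s\mid\sigma)\ge2\delta$. The oracle $\emptyset'$ can make this choice.

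*Choose the successors.* Let $p$ be the proportion of $x\in I_n$ with $\mu(Q\mid\sigma x)\ge\delta$. Averaging over $x\in I_n$ gives
$$2\delta\le\mu(Q\mid\sigma)\le p+\delta.$$
So there are at least $\delta|I_n|=2^{n+1}$ such $x$. For the least $2^{n+1}$ of them, put $\sigma x$ into $T$ and set $P_{\sigma x}=Q$. This preserves (1) and gives the required branching.

Now let $h$ be a path through $T$, and let $Q=P_{h\upharpoonright(n+1)}$ be the class chosen at $h\upharpoonright n$. For every $m>n$ we have $P_{h\upharpoonright m}\subseteq Q$, so $Q$ meets $[h\upharpoonright m]$ by (1). Since $Q$ is closed, $h\in Q$. Hence $n\notin h'$ if and only if the construction took the case $Q=Q_\infty$ at $h\upharpoonright n$. The oracle $h\oplus\emptyset'$ can determine which case was taken. ∎

## 4. Proof of Theorem 2

**The martingale.** Take $T$ from Lemma 4, and let
$$\mathcal F_n=\{F_\sigma:\sigma\in T,\ |\sigma|=n\}.$$
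This sequence is $\emptyset'$-computable, and the members of $\mathcal F_n$ are subsets of $I_n\subseteq[n,\infty)$. The tree has $2^{1+\cdots+n}$ nodes of length $n$. Since $n(n+3)/2\le2^{n+1}$,
$$\sum_{F\in\mathcal F_n}2^{-|F|}\le2^{\,n(n+1)/2-2^{n+1}}\le2^{-n}.$$
Let $M$ be given by Lemma 3. Then every $A\notin S[M]$ splits $F_\sigma$ for all sufficiently long $\sigma\in T$.

**The path.** Fix a computable bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. If $\sigma\in T$ has length $\langle e,j\rangle$, call $x\in F_\sigma$ *bad at $\sigma$* when
$$\Phi^{\emptyset'}_e(x)\downarrow=0\quad\text{and}\quad\Phi^{\emptyset'}_e(y)\downarrow=1\text{ for some }y\in F_\sigma.$$
This is a $\Sigma^0_1(\emptyset')$ condition, and it makes sense whether or not $\Phi_e^{\emptyset'}$ is total. Some element of $F_\sigma$ is not bad, because if $x$ is bad then the witness $y$ is not. Therefore
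$$\mathcal C=\{h: h\text{ is a path through }T\text{ and, for all }n,\ h(n)\text{ is not bad at }h\upharpoonright n\}$$
is a nonempty, computably bounded $\Pi^0_1(\emptyset')$ class.

By the low basis theorem, choose $h\in\mathcal C$ with $(h\oplus\emptyset')'\le_T\emptyset''$. Lemma 4 gives
$$h''\le_T(h\oplus\emptyset')'\le_T\emptyset''.$$
Let $D$ be the range of $h$. As $h$ is strictly increasing, $D\equiv_Th$, so $D$ is low₂.

**The subsets.** Let $A=\Phi^{\emptyset'}_e$ be a $\Delta^0_2$ set outside $S[M]$. There is $j_0$ such that $A$ splits $F_{h\upharpoonright n}$ whenever $n=\langle e,j\rangle$ with $j\ge j_0$. For these $n$ we have $h(n)\in A$, since otherwise $h(n)$ would be bad at $h\upharpoonright n$. Thus
$$\{h(\langle e,j\rangle):j\ge j_0\}$$
is a subset of $A$. It is infinite and $D$-computable because $h$ is strictly increasing.

The complement of $A$ splits the same finite sets as $A$. So the same argument, applied to an index for the complement, gives an infinite $D$-computable subset of the complement. ∎

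## 5. Proof of Theorem 1(b)

The last ingredient is due to Mileti [9, Corollary 5.4.6]. We give a direct diagonal proof. The sets $A_k$ below are those used for cohesiveness by Jockusch and Stephan [7], taken one jump higher; compare [10, §2].

**Lemma 5** (Mileti). *No low₂ set is s-Ramsey.*

*Proof.* Let $K=\emptyset''$, and let $(K_x)_{x\in\omega}$ be a $\emptyset'$-computable enumeration of $K$. Define
$$A_k=\{x:\Phi_k^{K_x}(k)\text{ halts within }x\text{ steps with output }0\}.$$
For $i\in\{0,1\}$, the use principle gives
$$\Phi_k^K(k)\downarrow=i\quad\Longrightarrow\quad A_k(x)=1-i\text{ for all large }x.\tag{2}$$
The sets $A_k$ are uniformly $\emptyset'$-computable, so $A_k(x)=\lim_ta(k,x,t)$ for some computable function $a$.

Suppose $D$ is low₂ and s-Ramsey. Let $R(k,e,i)$ say that $W^D_e$ is infinite and that $A_k(x)=i$ for all $x\in W^D_e$. The second clause is equivalent to
$$\forall x\,\forall s\,\bigl[x\in W^D_{e,s}\to\exists t>s\ \ a(k,x,t)=i\bigr].$$
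So $R$ is $\Pi^0_2(D)$. Since $D''\le_TK$, the oracle $K$ decides $R$.

As $D$ is s-Ramsey, for each $k$ some pair $(e,i)$ satisfies $R(k,e,i)$. Let $g(k)$ be the second coordinate of the first such pair. Then $g:\omega\to\{0,1\}$ is $K$-computable, and for each $k$ we have $A_k(x)=g(k)$ for infinitely many $x$. Choosing $k$ with $g=\Phi_k^K$ contradicts (2). ∎

**Proof of Theorem 1(b).** Take $D$ and $M$ from Theorem 2. Since $D$ is low₂, we have $D\le_T\emptyset''$, and $D$ is not s-Ramsey by Lemma 5.

Let $N$ be any $\Delta^0_2$ martingale. Using $\emptyset'$, define $A$ bit by bit, always taking the least bit that does not increase $M+N$. Then $A$ is $\Delta^0_2$, and both $M$ and $N$ are bounded along $A$. By Theorem 2, $A\in\mathrm{Sol}(D)\setminus S[N]$. So $\mathrm{Sol}(D)$ is not $\Delta^0_2$ null, and $D$ is almost s-Ramsey. ∎
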